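\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ft}{ft}

\begin{document}

\title[Intersection Spaces as Rational Homology Manifolds]{Intersection Spaces as Rational Homology Manifolds for Witt Spaces of Arbitrary Depth}
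\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klimczak and Wrazidlo completed the intersection spaces of certain depth one Witt spaces to rational Poincar\'e duality spaces. Wrazidlo raised the problems of passing to higher depth and of realizing such completions by manifolds. We consider a closed PL Witt space $X$ of dimension $n\geq 6$, of any depth and with arbitrary link bundles. We ask for a modification along the singular set which removes the lower half of the homology of every link, preserves the $L$-classes, the Witt class and the homology below the middle dimension, and produces a PL rational homology manifold. We prove that it exists if and only if the Goresky--MacPherson $L$-classes of $X$ above the middle dimension lie in the image of the cap product with $[X]$. In particular, it always exists for $n\leq 8$. Without the homological conditions, the only obstructions are rational Pontryagin classes, and every Witt space is resolved by a rational homology manifold if one may also alter a subset of codimension eight. In depth one we determine when a completion with simply connected truncation cone is realized by a manifold containing the regular part.
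\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intersection homology \cite{gm} restores Poincar\'e duality on a singular space $X$ by restricting the chains. Banagl's theory of intersection spaces \cite{ban} keeps ordinary chains and changes the space. At an isolated singularity, the cone on the link is replaced by a space which retains the upper half of the homology of the link and loses the lower half. For a Witt space, the result $IX$ has symmetric reduced rational Betti numbers. Since $IX$ is a space, its cohomology is a ring.

Here we carry out a modification of this kind for Witt spaces of any depth, in such a way that the result is a rational homology manifold. Poincar\'e duality then holds near every point. We find the exact obstruction to doing so. The statements are in Section~\ref{sec:results}; first we recall what is known.

Along a singular stratum of positive dimension the links have to be truncated in families. Banagl and Chriestenson \cite{bc} treat depth one. They assume an equivariant Moore approximation of the link, and obtain duality when certain characteristic classes of the link bundle vanish. Agust\'in and Fern\'andez de Bobadilla \cite{ab} construct intersection space pairs in any depth when the link bundles are compatibly trivial. They also show that fiberwise truncations may fail to exist, even for algebraic varieties. For compatibly trivial link bundles, Agust\'in, Essig and Fern\'andez de Bobadilla \cite{aef} prove duality by sheaf theory. Geske \cite{ges} avoids assumptions on link bundles by constructing chain complexes in place of spaces. None of these results provides a fundamental class.

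Fundamental classes were constructed by Klimczak \cite{kli} for isolated singularities, by attaching a top cell to $IX$. Wrazidlo \cite{wra} extended this to depth one under a condition on a rational Hurewicz homomorphism, and showed that the completed space has the Witt class of $X$. The introduction of \cite{wra} names two further problems: to identify the obstructions in higher depth, and to realize the completions by manifolds through rational surgery.

The second problem is related to topological resolution of singularities. The scheme of replacing the cones on the links of simplices by other fillings, one dimension at a time, goes back to Sullivan \cite{sul1} and Cohen \cite{coh}, and we use it here. Resolution and surgery for polyhedral homology manifolds over subrings of $\Q$ were studied by Anderson \cite{and2} and Quinn \cite{qui}. Closest to our setting are the optimal resolutions of Grinberg \cite{gri}, who fills the links of isolated singularities by highly connected smooth manifolds. Her obstructions lie in the bordism groups of connective covers of $BO$. Our results show that all torsion obstructions disappear for Witt spaces, in every depth, once the fillings may be rational homology manifolds.

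Two difficulties arise in higher depth. First, the intermediate spaces of the construction are no longer Witt spaces. We therefore retain only a class in Siegel's Witt bordism theory \cite{sie}, which forces every new link to have Witt class zero. Second, the new links contain the singularities of the earlier fillings. Their homology need not be carried by spheres in the manifold part, so ordinary surgery does not apply. We do surgery along singular subspaces with product neighborhoods, using handles whose cores are supplied by induction on the dimension. This turns the link into a rational homology sphere. The trace of the surgeries plays the role of Banagl's truncation cone, and the cone on the homology sphere plays the role of Klimczak's top cell.

After the statements in Section~\ref{sec:results} and the conventions in Section~\ref{sec:notation}, we construct the filling of one link in Section~\ref{sec:fillings}. Section~\ref{sec:resolution} assembles the fillings. Section~\ref{sec:applications} deduces the main results and ends with examples.

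\section{Statement of results}\label{sec:results}

Homology has rational coefficients, and a \emph{$\Q$-manifold} is an oriented PL rational homology manifold. Let $X$ be a closed oriented PL Witt space of dimension $n\geq 6$. Fix a triangulation and a full subcomplex $\Sigma$ of codimension at least two such that $X\setminus\Sigma$ is a PL manifold. We write $L_p(X)\in H_p(X)$ for the Goresky--MacPherson $L$-classes, $w(X)\in W(\Q)$ for the Witt class, and $[X]_W$ for the fundamental class in the Witt bordism of $X$.

A \emph{resolution with center $\Sigma$} is a map $f\colon\hX\to X$ from a closed $\Q$-manifold which is an orientation preserving homeomorphism over $X\setminus\Sigma$, and is PL over the complement of a regular neighborhood of $\Sigma$. We call $f$ \emph{signature preserving} if $w(\hX)=w(X)$ and the order of $f_*[\hX]_W-[X]_W$ is a power of two. Such a map carries the $L$-classes and the Sullivan--Siegel $KO[\frac12]$-orientation of $\hX$ to those of $X$.

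\begin{definition}\label{def:int}
An \emph{intersection $\Q$-manifold} of $(X,\Sigma)$ is a signature preserving resolution $f\colon\hX\to X$ with center $\Sigma$ which has the following properties.
\begin{enumerate}[label=(I\arabic*)]
\item Over the interior $\mathring\sigma$ of each simplex $\sigma$ of $\Sigma$, the map $f$ is a projection $\mathring\sigma\times W_\sigma\to\mathring\sigma$. Here $W_\sigma$ is a nonempty compact $\Q$-manifold with boundary, of dimension $c=n-\dim\sigma$, and $\rH_q(W_\sigma)=0$ for $q<(c-1)/2$.
\item The map $f_*\colon H_p(\hX)\to H_p(X)$ is an isomorphism for $p<n/2$.
\end{enumerate}
\end{definition}

By duality, (I1) implies $H_q(\partial W_\sigma)\cong H_q(W_\sigma)$ for $(c+1)/2<q<c-1$. Thus each fiber keeps the upper half of the homology of its boundary, apart from the fundamental class, and loses the lower half. At an isolated singularity our construction gives exactly the homology of Klimczak's filling (Remark~\ref{rem:isolated}). Along a stratum of positive dimension the truncation is made simplex by simplex. The result then differs from the fiberwise construction of \cite{bc}, and it may exist when that one does not (Example~\ref{ex:conifold}).

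\begin{theorem}\label{thm:main}
The pair $(X,\Sigma)$ has an intersection $\Q$-manifold if and only if
\begin{equation}\label{eq:criterion}
L_p(X)\in\operatorname{im}\bigl(-\cap[X]\colon H^{n-p}(X)\to H_p(X)\bigr)\qquad\text{for all }p>n/2.
\end{equation}
\end{theorem}

The criterion does not refer to $\Sigma$, to the triangulation, or to any link bundle.

\begin{corollary}\label{cor:cases}
An intersection $\Q$-manifold exists in each of the following cases.
\begin{enumerate}[(a)]
\item $n\leq 8$. This includes all compact complex varieties of dimension three or four.
\item $\dim\Sigma\leq n/2$, and the rational Pontryagin classes of $X\setminus\Sigma$ of degree less than $n/2$ extend to $X$. This includes projective local complete intersections whose singular locus has at most half their dimension.
\end{enumerate}
\end{corollary}

The construction involves choices, but the cohomology ring is essentially independent of them.

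\begin{proposition}\label{prop:ring}
Let $X$ be connected. If $n$ is odd, the cohomology ring of an intersection $\Q$-manifold is determined by the ring $H^*(X)$ and the class $[X]$. If $n=2k$, it is determined by these data and $w(X)$, up to connected sums with copies of $S^k\times S^k$.
\end{proposition}

Next we drop (I1) and (I2). The obstruction is again rational.

\begin{theorem}\label{thm:resolution}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $X$ has a resolution with center $\Sigma$.
\item $X$ has a signature preserving resolution with center $\Sigma$.
\item For every monomial in the rational Pontryagin classes of $X\setminus\Sigma$, its Poincar\'e dual in $H_*(X,\Sigma)$ lifts to $H_*(X)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Every $X$ has a signature preserving resolution whose center is the union of $\Sigma$ and the $(n-8)$-skeleton.
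\end{corollary}

So the signature, the $L$-classes and the $KO[\frac12]$-orientation of any Witt space come from ordinary Poincar\'e duality on a modification of that space. In particular, Witt spaces and $\Q$-manifolds of dimension $n$ represent the same integral homology classes.

Finally we turn to the completions of \cite{wra} themselves. Let $X$ be a smoothly stratified Witt space of depth one. Let $M$ be the complement of an open tubular neighborhood of the singular strata, and put $E=\partial M$. Suppose that equivariant Moore approximations of the links give a middle perversity fiberwise truncation $F_<\colon\ft_<E\to E$, and put $C=\cone(F_<)$. We assume that $C$ is simply connected, and that a cell has been attached so that $W=C\cup_\phi e^n$ and $E$ form a rational Poincar\'e pair whose orientation has boundary $[E]$. This is what the Hurewicz condition of \cite{wra} provides. The Klimczak completion is $\widehat{IX}=M\cup_EW$.

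A compact $\Q$-manifold $V$ with $\partial V=E$ \emph{realizes} the completion if the map from $E$ to the rationalization $W_\Q$ extends to a rational homology equivalence $V\to W_\Q$. Then $M\cup V$ and $\widehat{IX}$ are connected by rational homology equivalences which are the identity on $M$.

\begin{theorem}\label{thm:smooth}
The completion has a realization if and only if $F_<^*p_i(E)=0$ in rational cohomology for all $i>0$. In that case $V$ can be chosen smooth if $4\nmid n$, and smooth away from one cone point if $4\mid n$.
\end{theorem}

This last result is a relative form of the realization theorem of Barge \cite{bar} and Sullivan \cite{sul2}, and its proof uses only smooth surgery.

\section{General notation}\label{sec:notation}

A $\Q$-manifold $Y$ of dimension $m$ is a locally compact polyhedron with a collared, possibly empty boundary $\partial Y$, such that $Y\setminus\partial Y$ has the local rational homology of $\R^m$ and is oriented. We call $Y$ \emph{admissible} if it is a PL manifold outside a closed subpolyhedron of codimension at least five. A polyhedron $Z$ is an admissible $\Q$-manifold if and only if $Z\times\R$ is one. The cone on a closed admissible $\Q$-manifold with the rational homology of $S^m$, $m\geq4$, is admissible. We omit signs that depend only on orientation conventions.

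We write $\Omega_*$ for Witt bordism. By Siegel \cite{sie}, it is a homology theory with $\Omega_0(\mathrm{pt})=\Z$, the Witt class is an isomorphism $w\colon\Omega_{4i}(\mathrm{pt})\to W(\Q)$ for $i>0$, and the other coefficient groups vanish. We put $w=0$ in dimensions not divisible by four. The kernel of the signature $W(\Q)\to\Z$ is the torsion subgroup, and is a direct sum of cyclic groups of orders two and four. The Witt class of a unimodular integral form is its signature times $\langle1\rangle$. See \cite[Chapter IV]{mh}.

The $L$-classes are defined by signatures of transverse inverse images of points under maps to spheres; see \cite{tho}, \cite[\S20]{ms}, \cite{gm,sie}. They give a natural transformation
\[
L=(L_{m-4i})_{i\geq0}\colon\Omega_m(B,A)\longrightarrow\bigoplus_{i\geq0}H_{m-4i}(B,A),
\]
which becomes an isomorphism after tensoring with $\Q$. Its top component is the fundamental class. For a compact $\Q$-manifold $Y$, let $\ell_i(Y)\in H^{4i}(Y)$ be the dual of $L_{m-4i}(Y)$. These classes are compatible with restriction to pieces of codimension zero, so they are defined for noncompact $Y$ by exhaustion. If $Z\times\R^s$ is PL embedded as an open subset of $Y$ or of $\partial Y$, then $\ell_i(Y)$ restricts to $\ell_i(Z)$. For a manifold, the $\ell_i$ are the Hirzebruch polynomials in the Pontryagin classes.

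We need a supply of closed $\Q$-manifolds of dimension $c=4i$, which we call \emph{elementary}. For $c=4$ they are $\pm\CP^2$. For $c\geq8$, pull back the tangent disc bundle of $S^{2i}$ by a self-map of degree $a\neq0$, and attach the cone on its boundary. The disc bundle is a parallelizable manifold, its boundary is a rational homology sphere, and its intersection form is $\langle2a\rangle$. Thus elementary $\Q$-manifolds are admissible, have homology only in degrees $0$, $c/2$ and $c$, and have no $\ell$-classes in degrees strictly between $0$ and $c$. Their disjoint unions realize every signature, and for $c\geq8$ every element of $W(\Q)$.

\section{Fillings of links}\label{sec:fillings}

The main result of this section is Theorem~\ref{thm:filling}, proved in Section~\ref{sub:prooffilling}. Fix an integer $d\geq0$. Throughout the section, the index $i$ ranges over $0<4i\leq d$. The following notion replaces a trivialization of the tangent bundle.

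\begin{definition}
A \emph{framing} of a closed admissible $\Q$-manifold $Z$ consists of an admissible $\Q$-manifold $U$, not necessarily compact, an open PL embedding $Z\times\R^r\subset\partial U$ with $r\geq0$, and classes $\mu_i\in H^{4i}(U,Z)$ which map to $\ell_i(U)$.
\end{definition}

Let $Z$ be framed, and let $T$ be a compact admissible $\Q$-manifold with $\partial T=Z\sqcup Z'$. If $Z'$ is empty, we call $T$ a \emph{filling} of $Z$. Form the admissible $\Q$-manifold
\[
U_T=U\cup_{Z\times D^r}(T\times D^r).
\]
By excision, $\mu_i$ is a class in $H^{4i}(U_T,T)$. We define the \emph{defect}
\[
\delta_i(T)=\ell_i(U_T)-\mu_i\in H^{4i}(U_T).
\]
It restricts to zero on $U$, so that
\begin{equation}\label{eq:defect}
\delta_i(T)\in\operatorname{im}\bigl(H^{4i}(T,Z)=H^{4i}(U_T,U)\to H^{4i}(U_T)\bigr).
\end{equation}
We call $T$ \emph{compatible} if all its defects vanish.

Compatibility passes to handle attachments as follows. Let $T$ be compatible, and let $Z_1\times\R^s\subset Z'$ be open, with $Z_1$ closed. Then $U_T$ and the restrictions of the $\mu_i$ to $(U_T,Z_1)$ form a framing of $Z_1$. If $V$ is a compatible filling of $Z_1$, then
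\begin{equation}\label{eq:handle}
T'=T\cup_{Z_1\times D^s}(V\times D^s)
\end{equation}
is compatible. Indeed, $(U_T)_V$ is a deformation retract of $U_{T'}$ of codimension zero, and $\delta_i(T')$ restricts on it to $\delta_i(V)$.

\begin{theorem}\label{thm:filling}
Let $Z$ be a framed closed admissible $\Q$-manifold of dimension $m$, where $1\leq m\leq2d+1$, and suppose that $w(Z)=0$. Then $Z$ has a nonempty connected filling $W$ such that
\[
\rH_q(W)=0\ \text{ for }q<m/2,\qquad \delta_i(W)=0\ \text{ for }4i\neq m+1.
\]
Suppose moreover that $m\geq5$ and $Z\neq\emptyset$. Let $\Lambda\subset H_{m/2}(Z)$ be any Lagrangian subspace if $m$ is even, and put $\Lambda=0$ if $m$ is odd. Then $W$ can be chosen so that $H_*(Z)\to H_*(W)$ is surjective with kernel $\rH_{<m/2}(Z)\oplus\Lambda\oplus\Q[Z]$.
\end{theorem}

\subsection{Connected sums and multiples}

\begin{lemma}\label{lem:sum}
Let $W$ be a filling of $Z$ of dimension $c\geq2$, and let $W^\#$ be the connected sum of its components, formed at interior manifold points. Suppose that $\delta_i(W)$ is the image of $\theta\in H^{4i}(W,Z)$. If $\theta=0$, or if $4i=c$ and $\langle\theta,[W]\rangle=0$, then $\delta_i(W^\#)=0$.
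\end{lemma}

\begin{proof}
Let $\overline W$ be the bordism from $W$ to $W^\#$ obtained from $W\times I$ by attaching $1$-handles. Put $\overline U=(U\times I)\cup(\overline W\times D^r)$. The inclusions $U_W\subset\overline U$ and $(W,Z)\subset(\overline W,Z\times I)$ induce isomorphisms on cohomology in degrees at least two. Hence $\theta$ extends to a class $\overline\theta$, whose image is $\ell_i(\overline U)-\mu_i$. Therefore $\delta_i(W^\#)$ is the image of the restriction of $\overline\theta$ to $(W^\#,Z)$. In the first case $\overline\theta=0$. In the second case the restriction evaluates to zero on $[W^\#]$, and so it vanishes because $W^\#$ is connected.
\end{proof}

If $r\geq1$, we write $qZ$ for a union of $q$ parallel copies $Z\times\{a_\nu\}$, where the $a_\nu$ lie on the first coordinate axis of $\R^r$. It inherits a framing by restriction from $H^*(U,Z\times\R^r)$.

\begin{lemma}\label{lem:multiple}
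Let $1\leq j\leq d$, and assume Theorem~\ref{thm:filling} in dimension $j$. Let $Z$ be framed, of dimension $j$, with $r\geq1$. Then $qZ$ has, for some $q\geq1$, a connected compatible filling $V$ with $\rH_p(V)=0$ for $p<j/2$.
\end{lemma}

\begin{proof}
The framing gives $\ell_i(Z)=0$ for $0<4i\leq d$. Thus $Z$ has signature zero, and $4w(Z)=0$. After replacing $Z$ by $4Z$, we obtain a filling $W$ from Theorem~\ref{thm:filling}. It is compatible unless $j+1=4i\leq d$.

In that case $\delta_i(W)$ is the image of a class $\theta$ by \eqref{eq:defect}. Choose $q$ such that $b=q\langle\theta,[W]\rangle$ is an integer. Taking $q$ small disjoint discs in $D^r$ gives a filling $qW$ of $qZ$ with $U_{qW}\subset U_W$. Its defects are restrictions of those of $W$. Add disjoint elementary $\Q$-manifolds of total signature $-b$. On such a closed component $P$, the defects are the $\ell$-classes of $P$. By Lemma~\ref{lem:sum}, the connected sum $V$ of all components is compatible. It also has the required homology.
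\end{proof}

\subsection{Representing homology classes}

\begin{lemma}\label{lem:represent}
Let $Y$ be a closed admissible $\Q$-manifold of dimension $m\geq5$, and let $x\in H_j(Y)$ with $j\leq m/2$. If $j=m/2$, assume that $Y$ is connected and $x\cdot x=0$. Then a nonzero multiple of $x$ is the class of a closed admissible $\Q$-manifold $Z_1$ with an open PL embedding $Z_1\times\R^{m-j}\subset Y$.
\end{lemma}

\begin{proof}
Put $s=m-j$, and let $u\in H^s(Y)$ be dual to $x$. The hypotheses give $u^2=0$. The rational sphere $S^s_\Q$ is $K(\Q,s)$ for odd $s$, and is the fiber of the squaring map $K(\Q,s)\to K(\Q,2s)$ for even $s$. Hence $u$ is induced by a map $Y\to S^s_\Q$. Since $S^s_\Q$ is a telescope of spheres and $Y$ is compact, a nonzero multiple of $u$ is induced by a map $Y\to S^s$. Make this map simplicial. The inverse image of an open $s$-simplex is then a product $Z_1\times\R^s$, and $[Z_1]$ is dual to that multiple of $u$.
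\end{proof}

\subsection{Proof of Theorem~\ref{thm:filling}}\label{sub:prooffilling}

If $Z$ is empty, take $W=S^{m+1}$. If $m\leq4$, then $Z$ is an oriented PL manifold of signature zero. It bounds a connected manifold $W$, which can be made simply connected for $m=3,4$. The only group $H^{4i}(W,Z)$ with $4i<m+1$ occurs for $m=4$, and it is $H_1(W)=0$. So the claim follows from \eqref{eq:defect}.

Let $m\geq5$, and assume the theorem in smaller dimensions. Let $k\geq2$ be the largest integer less than $m/2$. Call a bordism $T$ from $Z$ to $Z'$ \emph{good} if it is compatible and $H_q(T,Z)=0$ for $q>m-k$. The product $Z\times I$ is good. For good $T$ we have $H_p(T,Z')\cong H^{m+1-p}(T,Z)=0$ for $p\leq k$, and hence
\begin{equation}\label{eq:onto}
H_p(Z')\to H_p(T)\ \text{ is surjective for }p\leq k.
\end{equation}

\smallskip
\noindent\emph{Step 1: killing one class.}
Let $T$ be good, let $3\leq j\leq m/2$, and let $x'\in H_j(Z')$ have nonzero image $x\in H_j(T)$. If $j=m/2$, assume that $Z'$ is connected and $x'\cdot x'=0$. We claim that there is a good $T'\supset T$ with
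\[
H_j(T')=H_j(T)/\Q x,\qquad H_p(T')=H_p(T)\ \text{ for }p>j.
\]
Represent a multiple of $x'$ by $Z_1$ as in Lemma~\ref{lem:represent}. We have $j<m$ and $j\leq d$. After replacing $Z_1$ by parallel copies in $Z'$, Lemma~\ref{lem:multiple} gives a connected compatible filling $V$. Since $j\geq3$, it has $H^1(V)=0$. Define $T'$ by \eqref{eq:handle}. Then
\[
H_p(T',T)=H_p(V,Z_1)\cong H^{j+1-p}(V).
\]
This group vanishes for $p=j$ and for $p>j+1$. For $p=j+1$ it is spanned by $[V]$, whose boundary is a nonzero multiple of $x$. This gives the asserted homology. Since $j+1\leq m-k$, the bordism $T'$ is good.

\smallskip
\noindent\emph{Step 2: killing the lower half.}
We claim that every good $T$ is contained in a good $T'$ with $\rH_p(T')=0$ for $p\leq k$ and $H_p(T')=H_p(T)$ for $p>k$.

Step 1 may create homology in degrees below $j$, so we work downwards. By \eqref{eq:onto} and Step 1 we kill $H_k(T)$, then $H_{k-1}(T)$, and so on down to $H_3(T)$. This takes finitely many handles.

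The remaining degrees are treated by ordinary surgery. Let $S\subset Z'$ be the set of non-manifold points. Since $\dim S\leq m-5$, we have $H_p(Z',Z'\setminus S)\cong H^{m-p}(S)=0$ for $p\leq4$. So $H_p(Z'\setminus S)\cong H_p(Z')$ for $p\leq3$. The manifold $Z'\setminus S$ has the homotopy type of a finite complex. Make it connected and simply connected by attaching $1$-handles and $2$-handles to $T$. Then $\rH_0(T)=H_1(T)=0$ by \eqref{eq:onto}.

By \eqref{eq:onto} and the Hurewicz theorem, a basis of $H_2(T)$ is now represented by $2$-spheres in $Z'\setminus S$. As $m\geq5$, they can be embedded disjointly. After doubling the classes, their normal bundles are trivial. Attaching $3$-handles along them kills $H_2(T)$. The classes are linearly independent, so $H_p(T)$ is unchanged for $p\geq3$. Handles of index at most three do not change $H^{4i}(U_T)$, and so they preserve compatibility. Since $3\leq m-k$, the result is good.

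\smallskip
\noindent\emph{Step 3: the homology of the other end.}
Suppose that $H_*(Z)\to H_*(T)$ is surjective, with kernel $A$. Under Poincar\'e--Lefschetz duality, the composite
\[
H_p(Z)\to H_p(T)\to H_p(T,Z')
\]
corresponds to the coboundary $H^{m-p}(Z)\to H^{m-p+1}(T,Z)$. This coboundary is surjective, and its kernel is the annihilator of $A$. Hence $H_*(T)\to H_*(T,Z')$ is surjective, and the inclusion of $Z'$ identifies
\begin{equation}\label{eq:perp}
H_*(Z')=A^\perp/A\subset H_*(Z)/A=H_*(T).
\end{equation}
Here $A^\perp$ is taken with respect to the intersection pairing of $Z$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Applying Step 2 to $Z\times I$ gives a good $T$ as in Step 3, with $A=\rH_{\leq k}(Z)$. More generally, suppose that we have such a $T$ with $A=\rH_{\leq k}(Z)\oplus\Lambda'$ for a proper subspace $\Lambda'\subset\Lambda$. Choose $x\in\Lambda\setminus\Lambda'$. By \eqref{eq:perp}, $Z'$ is connected, and $x$ is homologous in $T$ to a class $x'\in H_{m/2}(Z')$. The kernel of $H_{m/2}(\partial T)\to H_{m/2}(T)$ is isotropic, so $x'\cdot x'=x\cdot x=0$. Step 1, followed by Step 2, replaces $\Lambda'$ by $\Lambda'\oplus\Q x$.

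We therefore reach $A=\rH_{\leq k}(Z)\oplus\Lambda$. By \eqref{eq:perp}, $Z'$ now has the rational homology of $S^m$. Hence $W=T\cup\cone(Z')$ is a filling of $Z$. The homology of $(W,T)$ is one-dimensional and lies in degree $m+1$, and its generator has boundary $[Z']=[Z]$. This gives the asserted homology of $W$. For $4i\neq m+1$, the restriction $H^{4i}(U_W)\to H^{4i}(U_T)$ is injective, so $\delta_i(W)=0$. Finally, when $m$ is even, a Lagrangian $\Lambda$ exists because the middle form is skew or has Witt class zero. \qed

\section{Resolution along the singular set}\label{sec:resolution}

Let $X$ be any finite simplicial complex, and let $\Sigma$ be a full subcomplex whose complement is an $n$-dimensional $\Q$-manifold without boundary. The complement of an open regular neighborhood of $\Sigma$ defines a class $[X\setminus\Sigma]_W\in\Omega_n(X,\Sigma)$. The next theorem needs only a lift of this class to $\Omega_n(X)$. It does not require $X$ to be a pseudomanifold, and this freedom is used in Section~\ref{sub:pontryagin}.

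\begin{theorem}\label{thm:core}
Let $n\geq6$ and $d\geq\lfloor(n-1)/2\rfloor$. Suppose that $\dim\Sigma\leq n-2$ and that $X\setminus\Sigma$ is an oriented PL $n$-manifold. Let $\xi\in\Omega_n(X)$ be a lift of $[X\setminus\Sigma]_W$, and let $\lambda_i\in H^{4i}(X)$ satisfy
\[
L_{n-4i}(\xi)=\lambda_i\cap L_n(\xi)\qquad\text{for }0<4i\leq d.
\]
Then there is a resolution $f\colon\hX\to X$ with center $\Sigma$, equal to the identity outside a prescribed neighborhood of $\Sigma$, such that:
\begin{enumerate}[(a)]
\item $f$ satisfies \textup{(I1)} and \textup{(I2)};
\item $\ell_i(\hX)=f^*\lambda_i$ for $0<4i\leq d$;
\item the class $f_*[\hX]_W-\xi$ has Witt class zero, and its order is a power of two. It vanishes if $\dim\Sigma\leq n-5$.
\end{enumerate}
\end{theorem}

\subsection{Replacing one simplex}\label{sub:replace}

Let $X'$ be a finite complex with a full subcomplex $\Sigma'$ whose complement is an admissible $n$-dimensional $\Q$-manifold without boundary. Let $\sigma$ be a simplex of $\Sigma'$ of maximal dimension $j\leq n-2$, and put $c=n-j$. Its link $Z$ in $X'$ is disjoint from $\Sigma'$, and $Z\times\R^{j+1}$ is open in $X'\setminus\Sigma'$. So $Z$ is a closed admissible $\Q$-manifold of dimension $c-1$, possibly empty.

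The star of $\sigma$ is the join of $\partial\sigma$ with the cone on $Z$ whose vertex is the barycenter of $\sigma$. Let $\Gamma$ be a small concentric copy of this cone. Given a nonempty filling $W$ of $Z$, replace $\partial\sigma*\Gamma$ by $\partial\sigma*W$, and call the result $X''$. It has a triangulation in which $\Sigma''=\Sigma'\setminus\mathring\sigma$ is a full subcomplex and the stars of the other $j$-simplices of $\Sigma'$ are unchanged. Since $(\partial\sigma*W)\setminus\partial\sigma\cong W\times\R^j$, we have
\[
X'\setminus\Sigma''=U\cup(\Gamma\times\R^j),\qquad X''\setminus\Sigma''=U\cup(W\times\R^j)
\]
for an admissible $\Q$-manifold $U$ with boundary $Z\times\R^j$. In particular, $X''\setminus\Sigma''$ is an admissible $\Q$-manifold.

Collapsing the complement of an open collar gives a map $W\to\Gamma$. Its join with the identity of $\partial\sigma$ defines $\pi\colon X''\to X'$. Over $\mathring\sigma$ this is a projection $\mathring\sigma\times W\to\mathring\sigma$, and elsewhere it is a homeomorphism.

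Suppose that classes $\lambda_i\in H^{4i}(X')$ restrict to $\ell_i(X'\setminus\Sigma')$ for $0<4i\leq d'$. On $X'\setminus\Sigma''$ they lift uniquely to classes relative to the contractible subspace $\Gamma\times\R^j$. By excision we obtain classes $\mu_i\in H^{4i}(U,Z)$, that is, a framing of $Z$. As $U_W$ is a deformation retract of $X''\setminus\Sigma''$, the defects are
\begin{equation}\label{eq:global}
\delta_i(W)=\ell_i(X''\setminus\Sigma'')-\pi^*\lambda_i.
\end{equation}

\begin{lemma}\label{lem:leray}
Let $g\colon X'\to X$ be obtained by replacing successively some simplices $\sigma$ of $\Sigma$, with fillings $W_\sigma$. Suppose that $\rH_q(W_\sigma)=0$ whenever $q+\dim\sigma\leq p$. Then $g_*$ is an isomorphism in degrees at most $p$ and is surjective in degree $p+1$.
\end{lemma}

\begin{proof}
Filter $X$ by skeleta and $X'$ by their inverse images. The map $g$ is a projection with fiber $W_\sigma$ over each replaced open simplex, and a homeomorphism over the other open simplices. So the spectral sequence for the relative homology of $g$ has $E^1$-term $\bigoplus_\sigma\rH_{t-\dim\sigma}(W_\sigma)$ in total degree $t+1$. It vanishes for $t\leq p$.
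\end{proof}

\subsection{Codimension four}

Admissible fillings of dimension four are manifolds, and connected sums with closed $4$-manifolds do not realize all of $W(\Q)$. The next lemma absorbs the discrepancy. It is the only source of the $2$-torsion in Theorem~\ref{thm:core}(c).

\begin{lemma}\label{lem:four}
Let $B$ be a finite complex of dimension at most $j$, where $j>0$, and let $B'$ be its $(j-1)$-skeleton. Let $t\in\Omega_{j+4}(B,B')=C_j(B;W(\Q))$ be a cycle with torsion coefficients. Then $t$ lifts to a class $\eta\in\Omega_{j+4}(B)$ with $w(\eta)=0$ whose order is a power of two.
\end{lemma}

\begin{proof}
Decompose the torsion of $W(\Q)$ into cyclic summands. We may then assume $t=z\cdot w(P)$, where $P$ is a closed four-dimensional Witt space of order $q\in\{2,4\}$ and $z\in H_j(B;\Z/q)$. Choose a Witt space $Q$ with $\partial Q=qP$.

At the prime two, the spectrum $MSO$ splits into Eilenberg--MacLane spectra \cite{wal}. Hence $\Omega^{SO}_j(B;\Z/q)\to H_j(B;\Z/q)$ is surjective. The source is the bordism group of $\Z/q$-manifolds over $B$ \cite{mos}, that is, of oriented manifolds $A\to B$ whose boundary consists of $q$ copies of one manifold $\beta A\to B$. The assignment
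\[
A\longmapsto(A\times P)\cup(\beta A\times Q)
\]
defines a homomorphism from the finite $2$-group $\Omega^{SO}_j(B;\Z/q)$ to $\Omega_{j+4}(B)$. If $A$ represents $z$, then its image $\eta$ lifts $t$, as one sees by taking inverse images of generic points of the $j$-simplices. Subtracting a class supported at a vertex makes $w(\eta)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

Let $\Sigma_j$ be the $j$-skeleton of $\Sigma$. For $j=n-2,\dots,-1$ we construct $f_j\colon X_j\to X$ by replacing all simplices of $\Sigma$ of dimension greater than $j$, using fillings as in (I1). Then $U_j=X_j\setminus\Sigma_j$ is an admissible $\Q$-manifold. We require:
\begin{enumerate}
\item[(A$_j$)] $f_{j*}[U_j]_W$ is the image of $\xi$ in $\Omega_n(X,\Sigma_j)$;
\item[(B$_j$)] $\ell_i(U_j)=f_j^*\lambda_i$ for $0<4i\leq d$.
\end{enumerate}
At one point we shall change $\xi$ by a class $\eta$ from Lemma~\ref{lem:four}. This changes neither $L(\xi)$ nor $w(\xi)$.

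Start with $X_{n-2}=X$. Condition (A$_{n-2}$) is a hypothesis. Under the duality $H^{4i}(X\setminus\Sigma)\cong H_{n-4i}(X,\Sigma)$, the two sides of (B$_{n-2}$) correspond to the images of $L_{n-4i}(\xi)$ and $\lambda_i\cap L_n(\xi)$. So they agree.

Suppose that $X_j$ has been constructed, with $j\geq0$, and put $c=n-j$.

\smallskip
\noindent\emph{Step 1: filling the links.}
For a $j$-simplex $\sigma$ of $\Sigma$, let $Z_\sigma$ be its link in $X_j$. The connecting homomorphism
\[
\Omega_n(X,\Sigma_j)\to\Omega_{n-1}(\Sigma_j,\Sigma_{j-1})=C_j(\Sigma;\Omega_{c-1}(\mathrm{pt}))
\]
sends $f_{j*}[U_j]_W$ to $\sum_\sigma[Z_\sigma]\,\sigma$. Indeed, $Z_\sigma$ is the inverse image of a generic point of $\sigma$ in the boundary of a regular neighborhood of $\Sigma_j$. By (A$_j$), the class $f_{j*}[U_j]_W$ comes from $\Omega_n(X)$. Hence $w(Z_\sigma)=0$ for every $\sigma$.

Put $d'=\min(d,c-1)$. Then $c-1\leq2d'+1$, because $n-1\leq2d+1$. Replace the $j$-simplices one after the other. At each of them use the framing of Section~\ref{sub:replace}, and a filling $W_\sigma$ from Theorem~\ref{thm:filling} with $d'$ in place of $d$. By \eqref{eq:global}, the $\ell$-classes of degree at most $d'$ are still the pullbacks of the $\lambda_i$ after each replacement, so the next link is framed as well. We obtain $X_{j-1}$, satisfying (B$_{j-1}$) for $4i<c$.

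\smallskip
\noindent\emph{Step 2: correcting the Witt bordism class.}
The replacements take place inside a regular neighborhood of $\Sigma_j$. Hence $f_{j-1*}[U_{j-1}]_W-\xi$, regarded as a class in $\Omega_n(X,\Sigma_{j-1})$, vanishes in $\Omega_n(X,\Sigma_j)$. It is therefore the image of a chain
\[
t=\sum_\sigma t_\sigma\sigma\in\Omega_n(\Sigma_j,\Sigma_{j-1})=C_j(\Sigma;\Omega_c(\mathrm{pt})).
\]
If $4\nmid c$, then $t=0$. Otherwise we may replace $W_\sigma$ by $W_\sigma\#P$, with $P$ elementary. This is bordant relative to the boundary to $W_\sigma\sqcup P$, so it adds $w(P)$ to $t_\sigma$. It preserves (I1). By Lemma~\ref{lem:sum} and \eqref{eq:global}, it also preserves (B$_{j-1}$) for $4i<c$. For $c\geq8$ we achieve $t=0$ in this way.

For $c=4$ we achieve that every $t_\sigma$ is torsion. Apply the connecting homomorphism of Step 1 with $j-1$ in place of $j$. It shows that the coefficients of $\partial t$ are the Witt classes of the links in $X_{j-1}$ of the $(j-1)$-simplices of $\Sigma$. These links are admissible of dimension four, and so they are closed manifolds. A torsion Witt class of a closed manifold is zero. Thus $t$ is a cycle. Lemma~\ref{lem:four} lifts it to $\eta\in\Omega_n(\Sigma_j)$, and we replace $\xi$ by $\xi+\eta$. In all cases (A$_{j-1}$) now holds.

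\smallskip
\noindent\emph{Step 3: the remaining $\ell$-classes.}
Let $c\leq4i\leq d$, and put $p=n-4i\leq j$. The class $\ell_i(U_{j-1})-f_{j-1}^*\lambda_i$ is dual to an element of $H_p(X_{j-1},\Sigma_{j-1})$. By (A$_{j-1}$) and the projection formula, the image of this element in $H_p(X,\Sigma_{j-1})$ is that of $L_p(\xi)-\lambda_i\cap L_n(\xi)=0$. All simplices replaced so far have dimension at least $j$ and connected fillings. By Lemma~\ref{lem:leray} and the five lemma,
\[
H_p(X_{j-1},\Sigma_{j-1})\to H_p(X,\Sigma_{j-1})
\]
is an isomorphism. This proves (B$_{j-1}$).

The induction ends with $\hX=X_{-1}$ and $f=f_{-1}$, which satisfy (I1), (b) and (c). By choosing the cones $\Gamma$ small, we make $f$ the identity outside the prescribed neighborhood.

\smallskip
\noindent\emph{Step 4: condition \textup{(I2)}.}
If $\rH_q(W_\sigma)\neq0$, then (I1) gives
\begin{equation}\label{eq:range}
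q+\dim\sigma\geq(n+\dim\sigma-1)/2.
\end{equation}
For even $n$, (I2) follows from Lemma~\ref{lem:leray}.

Let $n=2h+1$. The same lemma shows that $f_0\colon X_0\to X$ is an isomorphism on homology in degrees at most $h$. It remains to choose the fillings at the vertices $v$ of $\Sigma$ suitably. There $c=n$ is odd, so Step 2 does not alter them. Let $Y$ be the complement in $X_0$ of the small open cones at these vertices. The kernel $\Lambda$ of
\[
H_h(\partial Y)=\bigoplus_vH_h(Z_v)\longrightarrow H_h(Y)
\]
is Lagrangian. We claim that there are Lagrangians $\Lambda_v\subset H_h(Z_v)$ whose sum is a complement of $\Lambda$.

This is the familiar lemma on coordinate Lagrangians. Each $H_h(Z_v)$ has a hyperbolic basis. Let $e_a,e_a'$ be the union of these bases, and let $\mathcal E$ be the span of all $e_a$. Choose an index set $J$ such that the $e_a$ with $a\in J$ span a complement of $\Lambda\cap\mathcal E$ in $\mathcal E$. The $e_a$ with $a\in J$ and the $e_a'$ with $a\notin J$ span a Lagrangian of the form $\Lambda'=\bigoplus_v\Lambda_v$. An element of $\Lambda\cap\Lambda'$ is orthogonal to $\Lambda\cap\mathcal E$ and to the $e_a$ with $a\in J$. So it lies in $\mathcal E^\perp=\mathcal E$, and it is zero by the choice of $J$. This proves the claim.

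Since $2h\geq6$, Theorem~\ref{thm:filling} lets us choose $W_v$ with $H_h(W_v)=H_h(Z_v)/\Lambda_v$. Then $\Lambda$ maps onto $\bigoplus_vH_h(W_v)$, so this sum maps to zero in $H_h(\hX)$. Also $\rH_q(W_v)=0$ for $q<h$. Hence the map $\hX\to X_0$, which collapses the $W_v$, is an isomorphism on homology in degrees at most $h$. This proves (I2). \qed

\begin{remark}\label{rem:isolated}
Let $X$ be a Witt space satisfying \eqref{eq:criterion}, let $\Sigma$ be one point with connected link $Z$, and take $\xi=[X]_W$. The Witt condition gives $\Lambda=0$ in Theorem~\ref{thm:filling}. Since $H_*(Z)\to H_*(W)$ is surjective, the intersection form of $W$ vanishes. So $W\cup\cone(Z)$ has Witt class zero, and no correction is needed in Step 2. Thus $\rH_q(W)=H_q(Z)$ for $n/2\leq q\leq n-2$, and $\rH_q(W)=0$ otherwise. This is the homology of the truncation cone with Klimczak's cell attached.
\end{remark}

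\section{Intersection spaces and manifolds}\label{sec:applications}

We return to the notation of Section~\ref{sec:results}.

\subsection{Witt spaces of arbitrary depth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:criterion} holds, apply Theorem~\ref{thm:core} with $\xi=[X]_W$ and $d=\lfloor(n-1)/2\rfloor$. Conversely, let $f$ be an intersection $\Q$-manifold, and let $4i<n/2$. By (I2) we have $\ell_i(\hX)=f^*\lambda_i$ for some $\lambda_i\in H^{4i}(X)$. Hence
\[
L_{n-4i}(X)=f_*(f^*\lambda_i\cap[\hX])=\lambda_i\cap[X].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
For $n\leq8$, the only $L$-class above the middle dimension is $[X]$. In case (b), let $4i<n/2$, and let $\lambda_i$ extend $\ell_i(X\setminus\Sigma)$. Then $L_{n-4i}(X)-\lambda_i\cap[X]$ comes from $H_{n-4i}(\Sigma)=0$. For a projective local complete intersection, the virtual tangent bundle supplies the extensions.
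\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
For $p<n/2$, the map $f^*$ identifies $H^p(X)$ with $H^p(\hX)$. For $p>n/2$, the map $u\mapsto f_*(u\cap[\hX])$ identifies $H^p(\hX)$ with $H_{n-p}(X)$. If $n=2k$, then $f^*\colon H^k(X)\to H^k(\hX)$ preserves the cup product forms, and it is injective by \eqref{eq:range} and Lemma~\ref{lem:leray}. The middle forms of two intersection $\Q$-manifolds have the same Witt class, so they become isometric after adding hyperbolic planes. By Witt's extension theorem, the isometry can be chosen to respect the two embeddings of $H^k(X)$.

By Poincar\'e duality, the ring is determined by the numbers $\langle u_1u_2u_3,[\hX]\rangle$. If the degrees are $0,k,k$, these are given by the middle form. Otherwise two of the degrees are less than $n/2$, say $u_1=f^*a_1$ and $u_2=f^*a_2$. The number is then $\langle a_1a_2,f_*(u_3\cap[\hX])\rangle$, which is determined by the identifications above.
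\end{proof}

\subsection{Resolutions and Pontryagin classes}\label{sub:pontryagin}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
The classes $\ell_i$ and the Pontryagin classes generate the same ring, so we may use monomials $\ell^I$ in (iii). Clearly (ii) implies (i). Given (i), the classes $f_*(\ell^I(\hX)\cap[\hX])$ are the lifts required in (iii).

Assume (iii). Let $N$ be a regular neighborhood of $\Sigma$, let $M$ be the closure of its complement, and put $E=\partial M$. Then $\ell^I(E)\cap[E]$ maps to zero in $H_*(N)$ for every monomial. We shall replace $N$ by a complex on which the $L$-classes become cohomological, and then apply Theorem~\ref{thm:core}.

Let $K=\prod_{0<4i\leq n}K(\Q,4i)$. Its cohomology is the polynomial ring on the fundamental classes $\lambda_i$. Let $\pr\colon N\times K\to N$ be the projection, and let $\mathcal K_m$ be the kernel of $\pr_*$ on $\Omega_m$. The integral homology of $(N\times K,N\times\mathrm{pt})$ is a rational vector space, and hence so is $\mathcal K_m$. Therefore $L$ is an isomorphism
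\begin{equation}\label{eq:kernel}
\mathcal K_m\cong\bigoplus_{i\geq0}\ker\bigl(\pr_*\colon H_{m-4i}(N\times K)\to H_{m-4i}(N)\bigr).
\end{equation}

The classes $\ell_i(M)$ define a map $M\to K$, and hence a map $E\to N\times K$. Its bordism class lies in $\mathcal K_{n-1}$, since $E$ bounds $N$. For $u\in H^*(N)$, the $L$-classes of this bordism class evaluate on $u\times\lambda^I$ to
\[
\langle u\,\ell^I(E)\,\ell_i(E),[E]\rangle=0.
\]
By \eqref{eq:kernel}, the map extends to $g=(g_1,g_2)\colon R\to N\times K$ for a compact Witt space $R$ with $\partial R=E$. After adding to $R$ a closed Witt space over $N\times\mathrm{pt}$, we may assume that $R\cup_E(-N)$ is zero in $\Omega_n(N)$.

Put $X'=M\cup_ER$ and $h=\mathrm{id}\cup g_1\colon X'\to X$. Then $h_*[X']_W=[X]_W$. The maps to $K$ fit together and give classes $\lambda_i\in H^{4i}(X')$. For $i>0$, the difference $L_{n-4i}(X')-\lambda_i\cap[X']$ vanishes in $H_*(X',R)=H_*(M,E)$. So it is the image of a class $\varepsilon_i\in H_{n-4i}(R)$.

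We first arrange that $g_*\varepsilon_i=0$. Let $\lambda_i^\vee\in H_{4i}(K)$ be dual to $\lambda_i$ with respect to the basis of monomials. Define
\[
z_0=\sum_{i>0}(\pr_*g_*\varepsilon_i)\times\lambda_i^\vee,\qquad z_i=\lambda_i\cap z_0-g_*\varepsilon_i\quad(i>0).
\]
Then $\pr_*z_i=0$ for all $i\geq0$. By \eqref{eq:kernel}, the $z_i$ are the $L$-classes of an element of $\mathcal K_n$. Add a representative of this element to $R$ as a closed component. This does not change $h_*[X']_W$, and it adds $z_i-\lambda_i\cap z_0=-g_*\varepsilon_i$ to $g_*\varepsilon_i$. So we may assume that $g_*\varepsilon_i=0$ for all $i>0$.

Next we kill the $\varepsilon_i$ themselves. Remove an open collar from $R$, and let $S$ be the $(n-2)$-skeleton of the rest. Then $X'\setminus S$ is a manifold, and we may regard the $\varepsilon_i$ as classes on $S$. After a homotopy, $g$ maps $S$ into a finite subcomplex $B$ of a simplicial model of $N\times K$, such that the $\varepsilon_i$ vanish in $H_*(B)$. Let $S^+\supset S$ be the $(n-2)$-skeleton of the simplicial mapping cylinder of a simplicial approximation $S\to B$. Then $g$ extends over $S^+$. The $\varepsilon_i$ have degree at most $n-4$, so they vanish in $H_*(S^+)$.

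Put $X^+=X'\cup_SS^+$, and subdivide so that $S^+$ is full. The map $h$ and the classes $\lambda_i$ extend to $X^+$. The pair $(X^+,S^+)$, with $\xi$ the image of $[X']_W$, satisfies the hypotheses of Theorem~\ref{thm:core} for $d=n$. We obtain a closed $\Q$-manifold $\hX=M\cup_E\widehat N$ and a composite map $f'\colon\hX\to X^+\to X$. This map is the identity on $M$ and sends $\widehat N$ into $N$. The class $f'_*[\hX]_W-[X]_W$ has Witt class zero, and its order is a power of two.

Finally, $N$ is homeomorphic to the mapping cylinder of $\rho|_E$, for a deformation retraction $\rho\colon N\to\Sigma$. Write $\widehat N$ as the union of a collar $E\times I$ and a copy of $\widehat N$. Define $f$ to be the identity on $M$, the quotient map $E\times I\to N$ on the collar, and $\rho f'$ on the rest. Then $f$ is a resolution with center $\Sigma$, and it is homotopic to $f'$. This proves (ii).
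\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $\Sigma'$ be the enlarged center, made full by a subdivision. The duals of $1$ and $p_1$ lift to $[X]$ and $3L_{n-4}(X)$. The dual of any other monomial lies in a group $H_p(X,\Sigma')$ with $p\leq n-8$, and these groups vanish. So Theorem~\ref{thm:resolution} applies.
\end{proof}

\subsection{Depth one Witt spaces}

We use the simply connected rational surgery theorem \cite{and1,tw}, see also \cite[\S13]{sul2}, in the following form. Let $(P,Q)$ be a rational Poincar\'e pair of dimension $m\geq5$, with $P$ simply connected. Let $(T,\partial T)\to(P,Q)$ be a degree one normal map from a compact smooth manifold which is a rational homology equivalence on the boundary. Suppose that $4\nmid m$, or that the intersection forms of $T$ and $P$ have the same Witt class. Then the map is normally bordant, relative to the boundary, to a rational homology equivalence.

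Let $\Phi$ be the homotopy fiber of $BSO\to BSO_\Q=\prod_{i>0}K(\Q,4i)$. It is simply connected and rationally acyclic. For a simply connected rational space $Y$ with a map to $BSO_\Q$, let $B(Y)\to Y$ be the induced fibration with fiber $\Phi$. Write $\Omega^{\mathrm{sm}}_*(B)$ for the bordism of smooth manifolds whose stable normal bundle is lifted to $B\to BSO$. The Serre spectral sequence gives $H_*(B(Y),\Phi;\Z)=\rH_*(Y;\Q)$. So the relative Thom spectrum is rational, and there is an exact sequence
\begin{equation}\label{eq:smooth}
\rH_n(Y)\to\Omega^{\mathrm{sm}}_{n-1}(\Phi)\to\Omega^{\mathrm{sm}}_{n-1}(B(Y))\to\rH_{n-1}(Y),
\end{equation}
in which the last map takes the fundamental class.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
If $V$ is a realization, then the classes $\ell_i(E)$, $i>0$, extend over $V$, hence over $W$, and hence over $C$. So $F_<^*$ annihilates them, and also the Pontryagin classes.

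Conversely, suppose that $F_<^*p_i(E)=0$ for $i>0$. Then the Pontryagin classes of the stable normal bundle of $E$ extend over $C$. The image of $[E]$ in $H_{n-1}(C)$ is nonzero, because $H_{n-1}(\ft_<E)=0$, and it vanishes in $W$. So it is a nonzero multiple of $\phi_*[S^{n-1}]$. Since $E$ bounds $M$, its Pontryagin numbers vanish. It follows that the classes extend further over $W$. This gives a map $W_\Q\to BSO_\Q$, and normal structures on $E$ in $B(C_\Q)$ and in $B(W_\Q)$. Note also that $H_n(W)\cong H^0(W,E)=0$, so the orientation of $(W,E)$ is determined by its boundary.

Let $4\nmid n$. By \eqref{eq:smooth} for $Y=W_\Q$, the bordism class of $E$ comes from $\Omega^{\mathrm{sm}}_{n-1}(\Phi)$. By \eqref{eq:smooth} for $Y=BSO_\Q$, this group injects into $\Omega^{SO}_{n-1}$, where $E$ is zero. Hence $E$ bounds over $B(W_\Q)$. A nullbordism gives a degree one normal map to the pair $(B(W_\Q),E)$, and the surgery theorem produces a smooth $V$.

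Let $4\mid n$. Rescale $\phi$ in $\pi_{n-1}(C_\Q)$ so that $\phi_*[S^{n-1}]=[E]$. Since $\pi_{n-1}(BSO_\Q)=0$, the map $\phi$ lifts to a normal structure on $S^{n-1}$ in $B(C_\Q)$. By \eqref{eq:smooth} for $Y=C_\Q$, the difference of the classes of $E$ and $S^{n-1}$ is represented by a manifold $Z_0$ over $\Phi$. Applying the surgery theorem to $S^{n-1}\sqcup Z_0\to S^{n-1}\times\Phi$, we may assume that $Z_0$ is a rational homology sphere.

Thus there is a bordism $T$ over $B(C_\Q)$ from $E$ to the rational homology sphere $Z=S^{n-1}\#Z_0$. The map $Z\to C_\Q$ is $\phi$ composed with a map of degree one. Attaching the cone on $Z$ to $B(C_\Q)$ therefore gives a space rationally equivalent to $W$. Hence $(B(C_\Q),E\sqcup Z)$ is a rational Poincar\'e pair, and $T$ maps to it with degree one.

Take boundary connected sums of $T$, along $Z$, with the parallelizable disc bundles of Section~\ref{sec:notation}, mapped to a point. This preserves the stated properties of $Z$ and changes the Witt class of $T$ arbitrarily. So the surgery theorem allows us to make $T\to C_\Q$ a rational homology equivalence. The composite to $W_\Q$ extends over $V=T\cup\cone(Z)$. Since $H_*(V)=H_*(T)/\Q[Z]$ and $H_*(W)=H_*(C)/\Q[E]$, the extension is a rational homology equivalence.
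\end{proof}

\subsection{Examples}

\begin{example}\label{ex:conifold}
An intersection $\Q$-manifold may exist when no fiberwise truncation does. Let $X$ be the fiberwise projective closure of the bundle of quadric cones $\{x_1x_2=x_3x_4\}\subset\mathcal O(1)^{\oplus4}$ over $\CP^1$. It is a projective fourfold, singular along the zero section, with link $S^2\times S^3$. The total space $E$ of the link bundle is the circle bundle of $\mathcal O(1,-1,-1)$ over $(\CP^1)^3$. Multiplication by its Euler class is an isomorphism $H^2\to H^4$, so $H_3(E)=0$.

A middle perversity fiberwise truncation would have $H_3(\cone(F_<))\cong\Q$. By \cite[Lemma 6.6]{bc}, this group would be a quotient of $H_3(E)$. So there is no such truncation; the obstruction is of the kind found in \cite{ab}. Nevertheless, $X$ has an intersection $\Q$-manifold by Corollary~\ref{cor:cases}(a).
\end{example}

\begin{example}
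Corollary~\ref{cor:cases}(a) does not extend to complex dimension five. Let $X$ be the projective cone on the Segre embedding of $\CP^2\times\CP^2$, and let $a,b$ be the hyperplane classes of the factors. The link $Z$ of the vertex is a circle bundle with Euler class $-(a+b)$. Hence $H^4(Z)$ is one-dimensional with basis $a^2$, and $p_1(Z)=3a^2+3b^2=6a^2\neq0$. So the first Pontryagin class of the regular part does not extend over the vertex, and \eqref{eq:criterion} fails for $L_6(X)$. On the other hand, $X$ has a Klimczak completion by \cite{kli}. Blowing up the vertex verifies condition (iii) of Theorem~\ref{thm:resolution}, so $X$ also has a signature preserving resolution centered at the vertex.
\end{example}

\begin{example}
The center has to be enlarged in Corollary~\ref{cor:all}. The suspension $X$ of $\mathbb{HP}^3$ is a Witt space, because $H_6(\mathbb{HP}^3)=0$. Let $\Sigma$ consist of the two poles. Since $p_1^3[\mathbb{HP}^3]\neq0$, the dual of $p_1^3$ is a nonzero multiple of an arc joining the poles. It does not lift to $H_1(X)$, so there is no resolution with center $\Sigma$.
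\end{example}

\begin{example}
One cannot replace $\Q$-manifolds by manifolds in our results. Let $X$ be the Thom space of the tangent bundle of $S^4$. Its Witt class $\langle2\rangle$ is not that of a unimodular integral form. So no signature preserving resolution of $X$ is a manifold. The link of the singular point is a rational homology sphere, and a point serves as its Moore approximation. Any realization $V$ is then rationally acyclic, and $M\cup V$ again has Witt class $\langle2\rangle$. Thus the cone point in Theorem~\ref{thm:smooth} is also needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{aef} M. Agust\'in, J. T. Essig, J. Fern\'andez de Bobadilla, \emph{Self-dual intersection space complexes}, arXiv:2005.14616.

\bibitem{ab} M. Agust\'in, J. Fern\'andez de Bobadilla, \emph{Intersection space constructible complexes}, arXiv:1804.06185.

\bibitem{and1} G. A. Anderson, \emph{Surgery with coefficients}, Lecture Notes in Math. 591, Springer, 1977.

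\bibitem{and2} G. A. Anderson, \emph{Resolutions of generalized polyhedral manifolds}, T\^ohoku Math. J. 31 (1979).

\bibitem{ban} M. Banagl, \emph{Intersection spaces, spatial homology truncation, and string theory}, Lecture Notes in Math. 1997, Springer, 2010.

\bibitem{bc} M. Banagl, B. Chriestenson, \emph{Intersection spaces, equivariant Moore approximation and the signature}, J. Singul. 16 (2017), arXiv:1607.05848.

\bibitem{bar} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 469--501.

\bibitem{coh} M. M. Cohen, \emph{Homeomorphisms between homotopy manifolds and their resolutions}, Invent. Math. 10 (1970), 239--250.

\bibitem{ges} C. Geske, \emph{Algebraic intersection spaces}, J. Topol. Anal. 12 (2020).

\bibitem{gm} M. Goresky, R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980), 135--162.

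\bibitem{gri} A. Grinberg, \emph{Resolutions of p-stratifolds with isolated singularities}, Algebr. Geom. Topol. 3 (2003), arXiv:math/0311305.

\bibitem{kli} M. Klimczak, \emph{Poincar\'e duality for spaces with isolated singularities}, preprint, 2015.

\bibitem{mh} J. Milnor, D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{ms} J. Milnor, J. Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{mos} J. Morgan, D. Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. 99 (1974), 463--544.

\bibitem{qui} F. Quinn, \emph{Semifree group actions and surgery on PL homology manifolds}, in: Geometric applications of homotopy theory I, Lecture Notes in Math. 657, Springer, 1978, 395--414.

\bibitem{sie} P. H. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. 105 (1983), 1067--1105.

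\bibitem{sul1} D. Sullivan, \emph{Singularities in spaces}, in: Proceedings of Liverpool Singularities Symposium II, Lecture Notes in Math. 209, Springer, 1971, 196--206.

\bibitem{sul2} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{tw} L. Taylor, B. Williams, \emph{Local surgery: foundations and applications}, in: Algebraic topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 673--695.

\bibitem{tho} R. Thom, \emph{Les classes caract\'eristiques de Pontrjagin des vari\'et\'es triangul\'ees}, in: Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 54--67.

\bibitem{wal} C. T. C. Wall, \emph{Determination of the cobordism ring}, Ann. of Math. 72 (1960), 292--311.

\bibitem{wra} D. J. Wrazidlo, \emph{A fundamental class for intersection spaces of depth one Witt spaces}, arXiv:1904.03605.

\end{thebibliography}

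\end{document}
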